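\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Bell-shaped waves with heavy resonators]{Bell-shaped traveling waves for the Mass in Mass chain with resonators of arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uncompressed mass in mass granular chain at its anti-resonant speeds, which are indexed by an integer $n$. Bell-shaped solitary waves were known to exist when the ratio $\nu$ of resonator mass to bead mass is at most $1$. We prove that, for every contact exponent $p>1$, every mass ratio carries such waves at all but finitely many anti-resonances. More precisely, for large $n$ they exist for all $\nu\le\kappa_pn$, with an explicit $\kappa_p$ that exceeds $4$ for Hertzian contacts. They also exist for all $\nu\le n^{2-\epsilon}$ outside a set of measure at most $\exp(-n^{\epsilon/9})$. For $\nu\ge200n$ these waves are not maximizers of the variational problem that produces the waves with $\nu\le1$.
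\end{abstract}

\maketitle

\section{Introduction}

Granular chains are lattices of the Fermi-Pasta-Ulam type whose beads interact only under compression, through a force that is a power $p>1$ of the overlap. The Hertz law for spheres has $p=3/2$. Without precompression such a chain has no linear sound waves, and signals travel as the solitary waves found by Nesterenko \cite{Nes}.

The existence of these waves in the chain of identical beads (the monomer) follows from the theorem of Friesecke and Wattis \cite{FW}, as MacKay observed \cite{Mac}. English and Pego \cite{EP} wrote the profile equation as a convolution with a tent function and proved doubly exponential decay. Bell-shaped profiles were constructed in \cite{Her,SK}.

In the mass in mass (MiM) chain each bead carries a linear resonator, whose mass is $\nu$ times that of the bead. The model describes, among other systems, the woodpile experiment of \cite{Kim}. A pulse usually sets the resonators oscillating and so acquires a tail that does not decay. Such tails have been studied numerically \cite{XKS}, asymptotically \cite{DL} and, for a cubic potential, rigorously \cite{Fav}. Kevrekidis, Stefanov and Xu \cite{KSX} showed that the tail can disappear at a sequence of anti-resonant speeds, indexed by $n=1,2,\dots$. At each of them they constructed a bell-shaped wave for $\nu\le1$, and a positive wave for $\nu\le4.603\ldots$. These are the ranges in which their convolution kernel is bell-shaped and non-negative, respectively. Their computations showed bell-shaped waves beyond both bounds, up to a mass that grows with $n$, and this was left unproved.

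The closest later work is by Faver, Goodman and Wright \cite{FGW}. They obtain solitary waves at high anti-resonances by perturbing a monomer wave, and their stiff spring limit corresponds to fixed $\nu$ and $n\to\infty$. They need a $C^5$ potential, which excludes the Hertz law, and they assume that the monomer wave is nondegenerate. Their estimates are in exponentially weighted Sobolev norms, which do not determine the sign or the monotonicity of the profile.

Here we prove that bell-shaped waves exist for resonators of any mass, and that the mass may grow almost like $n^2$. There are two obstacles. First, the oscillating part of the kernel has operator norm of order $\nu/n$ on $L^2$, so it is not a small perturbation. Second, the wave decays doubly exponentially, and its sign has to be recovered from a kernel that changes sign on the order of $n$ times. We handle both by showing that the wave is exponentially close to a holomorphic function near each point of a long interval.

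Section 2 sets up the integral equation and the facts about the monomer that we use. Section 3 states and proves the main result. Section 4 compares the waves with the variational ones, and Section 5 lists what remains open.

\section{The model, its integral form and the monomer wave}

\subsection{Reduction to a convolution equation}
Put $f(s)=s_+^p$ and $\Delta g(x)=g(x+1)-2g(x)+g(x-1)$. With the coupling constant normalized to $1$, the strains of the beads and of the resonators satisfy
\[
\ddot Y_i=f(Y_{i+1})-2f(Y_i)+f(Y_{i-1})+y_i-Y_i,\qquad \nu\ddot y_i=Y_i-y_i .
\]
Traveling waves $Y_i=\Phi(i-ct)$, $y_i=\Psi(i-ct)$ therefore solve
\begin{equation}\label{tw}
c^2\Phi''=\Delta f(\Phi)+\Psi-\Phi,\qquad \nu c^2\Psi''=\Phi-\Psi .
\end{equation}
Throughout we impose the anti-resonance condition of \cite{KSX},
\begin{equation}\label{ar}
\mu:=\frac1c\sqrt{1+\frac1\nu}=2\pi n,\qquad n\in\mathbf N .
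\end{equation}
Let $\gamma=\nu/\mu$ and
\[
\La(x)=(1-|x|)_+,\quad S(x)=-\sin(\mu|x|)\one_{[-1,1]}(x),\quad K=\La+\gamma S,\quad M=\La-\frac S\mu .
\]
By \eqref{ar}, in the sense of distributions,
\begin{equation}\label{id}
\La''=\Delta\delta_0,\qquad S''+\mu^2S=\mu\Delta\delta_0,\qquad M''=\mu S .
\end{equation}
Hence $\nu c^2M''=K-M$, while $K+\nu M=(1+\nu)\La$. It follows that a bounded continuous solution of
\begin{equation}\label{eq}
v=K*f(v)
\end{equation}
gives a solution of \eqref{tw}, namely
\begin{equation}\label{back}
\Phi=Bv,\qquad \Psi=B\,M*f(v),\qquad B^{p-1}=(1+\nu)c^2 .
\end{equation}
This is the reduction of \cite{KSX}, rescaled. On $(0,1)$ we have $K'=-(1+\nu\cos\mu x)$ and $M'=-(1-\cos\mu x)$. Thus $M$ is always bell-shaped, but $K$ is so only for $\nu\le1$.

\subsection{The monomer wave}
The two lemmas of this section are auxiliary, and we prove them in the form we need. The letter $C$ denotes positive constants that may change from line to line. Put $b_p=\int_0^1(1-t^2)^p\,dt$.

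\begin{lemma}\label{mono}
The equation $\phi=\La*\phi^p$ has a smooth, positive, even solution $\phi=e^{-u}$ with $u$ convex, $u''(0)>0$, and
\begin{gather}
|u|+|u'|+u''\le Cp^{|x|},\qquad u'(x)\ge C^{-1}p^x\quad(x\ge1),\label{growth}\\
\phi(0)^{p-1}\le\Big(\frac{p+2}{2(p+1)b_p}\Big)^2.\label{height}
\end{gather}
Let $Pg(x)$ be the mean of $g(y)$ for the probability measure $\phi(x)^{-1}\La(x-y)\phi(y)^p\,dy$, and let $Z=pu'(y)-u'(x)$. Then, for each $\theta>0$ and large $|x|$,
\begin{equation}\label{weight}
pP(p^{\theta|\cdot|})(x)\le p^{1-\theta}p^{\theta|x|}\big(1+C_\theta p^{-|x|}\big),
\end{equation}
and for all $x$,
\begin{equation}\label{Z}
PZ=0,\qquad Pe^{|Z|/C}\le C .
\end{equation}
\end{lemma}

\begin{proof}
For existence we use the invariant cone method of \cite{Her}. Let $q=1+1/p$, and maximize $\dpr{\La*z}{z}$ over the even, log-concave $z\ge0$ with $\|z\|_q\le1$. These satisfy $z\le(2|x|)^{-1/q}$. By Helly's theorem and dominated convergence, a maximizing sequence has a subsequence that converges a.e., in $L^1(-1,1)$ and in $L^2(|x|>1)$. So the maximum $I_*>0$ is attained at some $z$ with $\|z\|_q=1$.

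Convolution preserves log-concavity, so $\tilde z=(\La*z)^p/\|\La*z\|_{p+1}^p$ is admissible. Since $\hat\La\ge0$, the H\"older and Cauchy-Schwarz inequalities give
\[
I_*\le\|\La*z\|_{p+1}=\dpr{\La*z}{\tilde z}\le I_* .
\]
Equality in H\"older's inequality forces $z=\tilde z$, so a multiple $\phi$ of $\La*z$ solves the equation. It is positive, because a zero would spread to all of $\R$. It is smooth, because $\phi''=\Delta\phi^p$. If $\phi(1)=\phi(0)$, then $\phi$ is constant on $[-1,1]$, and the last identity makes it constant on $\R$, which is impossible. Hence $\phi''(0)<0$.

Let $a=\phi(0)^{p-1}$, so that $a\ge1$. From $\phi''\ge-2\phi(0)^p$ we get $\phi(x)\ge\phi(0)(1-ax^2)$. The equation at $0$ then gives
\[
1\ge2a\int_0^{1/\sqrt a}(1-x)(1-ax^2)^p\,dx=2\sqrt a\,b_p-\frac1{p+1},
\]
which is \eqref{height}.

Differentiating the equation once and twice gives
\[
u'=pPu',\qquad u''=pPu''-PZ^2\le pPu'' .
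\]
In particular $PZ=0$, and $u'(x)\ge pu'(x-1)$ by convexity. This proves the lower bound in \eqref{growth}.

For $x\ge2$ write $y=x-1+s$ and $\lambda=pu'(x-1)\ge C^{-1}p^x$. The density of $s$ is proportional to $\La(1-s)e^{-pu(x-1+s)}$, and its ratio to $\lambda^2se^{-\lambda s}$ is non-increasing in $s>0$. So the latter density dominates it stochastically, and
\begin{equation}\label{gamma}
Ps\le2/\lambda,\qquad Pe^{ts}\le(1-t/\lambda)^{-2}\quad(0\le t<\lambda).
\end{equation}
This yields \eqref{weight}.

Next, $\phi(x)\ge\frac18\phi(x-\frac12)^p$ for $x\ge1$. Hence $u\le Cp^{2x}$ for $x\ge0$, and $u'\le Cp^{2x}$ by convexity. Therefore $u''\le(u')^2+2\phi^{p-1}\le Cp^{4x}$. By \eqref{weight}, for a suitable $C_1$ the function $W=p^x-C_1$ satisfies $pPW\le W$ on some half-line $[x_1,\infty)$, with $W\ge1$ on $[x_1-1,\infty)$. Choose $C_2$ so that $g=u''-C_2W\le0$ on $[x_1-1,x_1]$. Then $g\le pPg$ on $[x_1,\infty)$. If $x_1$ is large, \eqref{weight} with $\theta=5$ shows that the finite number $\sup_{x\ge x_1-1}p^{-5x}g_+$ is at most a proper fraction of itself. So $g\le0$, and integration completes the proof of \eqref{growth}.

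Finally, for $x\ge2$ we have $0\le pu'(y)-\lambda\le Cp^xs$. Taking the mean gives $0\le u'(x)-\lambda\le C$. Thus $|Z|\le C(1+p^xs)$, and \eqref{gamma} gives \eqref{Z}. The case $x\le-2$ is symmetric, and $Z$ is bounded for $|x|\le2$.
\end{proof}

\subsection{The linearized operator}
Let $V_*=p\phi^{p-1}$ and
\[
\Gamma(x)=xe^{-x^2},\qquad \ell(g)=\int g\,\Gamma\,dx,\qquad \chi(x)=x\one_{[-1,1]}(x).
\]
Let $\mathcal B$ be the space of complex Borel functions for which $\|w\|=\sup p^{-3|x|/2}|w(x)|$ is finite. Define
\[
\mathcal A_0\xi=\xi-\La*(V_*\xi)+\ell(\xi)\chi,\qquad \mathcal Aw=\frac{\mathcal A_0(\phi w)}{\phi}=w-pPw+\ell(\phi w)\frac\chi\phi .
\]

\begin{lemma}\label{lin}
Every bounded solution of $\xi=\La*(V_*\xi)$ is a multiple of $\phi'$. The operator $\mathcal A_0$ is invertible on the bounded Borel functions, and $\mathcal A$ is invertible on $\mathcal B$.
\end{lemma}

\begin{proof}
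We use total positivity, as Albert \cite{Alb} did for long wave equations. Since $\La$ is log-concave, the kernel $\La(x-y)$ is totally positive of order two. Hence $P$ maps non-decreasing functions to non-decreasing functions \cite{Kar}. Also, $P$ is symmetric for the measure $\phi^{p+1}dx$.

We may assume that $\xi$ is real and either even or odd. After subtracting a multiple of $\phi'$, we may also assume $\xi'(0)=0$. Then $g=\xi/\phi$ satisfies $g=pPg$ and $g'(0)=0$. The function $G(x)=\int_0^x|g'|$ is odd. It obeys $|G|\le C(1+|x|)/\phi$, so the integrals below converge.

The functions $G\pm g$ are non-decreasing, hence so are $pPG\pm g$. Therefore $pPG-G$ is odd and non-decreasing. On the other hand,
\[
\int\phi^{p+1}u'\,(pPG-G)\,dx=\int\phi^{p+1}G\,(pPu'-u')\,dx=0 .
\]
It follows that $G=pPG$. Differentiating at $0$ gives $0=G'(0)=2p\,\phi(0)^{-1}\int_0^1\phi^pG$, so $G=0$ on $[0,1]$. The identity $G=pPG$ at $x=1,2,\dots$ now gives $G\equiv0$. Thus $g$ is constant, and $g=pg$ gives $g=0$.

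Suppose $\mathcal A_0\xi=0$. Integrating against $V_*\phi'$ gives $\ell(\xi)=0$, because $\int V_*\phi'\chi<0$. Then $\xi$ is a multiple of $\phi'$, and $\ell(\phi')<0$ gives $\xi=0$. So $\mathcal A_0$ and $\mathcal A$ are injective.

The operator $\mathcal A_0$ is a compact perturbation of the identity. For $\mathcal A$, split $pP=\one_{|x|\le x_1}pP+\one_{|x|>x_1}pP$. The first part is compact on $\mathcal B$. The second has norm less than $1$ for large $x_1$, by \eqref{weight}. The Fredholm alternative finishes the proof.
\end{proof}

\section{Main result: Bell-shaped waves for resonators of every mass}

Put
\[
\kappa_p=\frac{34\,(p+1)^2\,b_p^2}{p\,(p+2)^2}.
\]
Since $b_{3/2}=3\pi/16$, we have $\kappa_{3/2}>4$.

\begin{theorem}\label{main}
Let $p>1$ and $0<\epsilon<1$. There are $n_0$ and $C$, depending only on $p$ and $\epsilon$, such that for each $n\ge n_0$ there is a set
\[
\mathcal E_n\subset(\kappa_pn,\,n^{2-\epsilon}],\qquad |\mathcal E_n|\le\exp(-n^{\epsilon/9}),
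\]
with the following property. For every $\nu\in(0,n^{2-\epsilon}]\setminus\mathcal E_n$, and for the speed $c$ given by \eqref{ar}, the system \eqref{tw} has a solution in which $\Phi$ and $\Psi$ are $C^\infty$, positive and even, with $\Phi'<0$ and $\Psi'<0$ on $(0,\infty)$. Moreover, with $B$ as in \eqref{back},
\[
\Phi(x)+\Psi(x)\le CB\exp(-p^{|x|}/C),\qquad \|B^{-1}\Phi-\phi\|_\infty\le Cn^{-7\epsilon/8}.
\]
\end{theorem}

Taking $\epsilon=1/2$ gives a statement with no excluded masses.

\begin{corollary}
For each $p>1$ there is $n_1$ such that, for every $\nu>0$, a bell-shaped, doubly exponentially decaying wave exists at every anti-resonance $n\ge\max(n_1,\nu/\kappa_p)$.
\end{corollary}

We first construct an approximate wave with an exponentially small residual. We then exclude the masses for which its linearization is nearly singular, and correct it to an exact wave. Last, we prove bell-shapedness in three successive regions.

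From now on $n$ is large, and the constants $C$ and the terms $o(1)$ are uniform in $\nu\in(0,N]$. We fix
\begin{gather*}
N=n^{2-\epsilon},\qquad L=n^{\epsilon/8},\qquad h=L^{-7/8},\qquad \alpha=\min(1,p-1),\\
p^X=L,\qquad J=[-X,X],\qquad J'=[-X-2,X+2].
\end{gather*}
By \eqref{growth} there is $\delta=\delta(p)\in(0,1]$ such that
\[
\rho:=e^{-\delta L}\quad\text{satisfies}\quad\phi(X-2)\le\rho^2 .
\]
Note that $\|K\|_1$, $\|K\|_2$ and $\|K\|_\infty$ are at most $\mu$, and that $|K'|\le\mu^2$.

\subsection{Removing the oscillation from the kernel}
The following device is a form of Euler's transformation of alternating series. Let $m=\lceil L\rceil$, $\tau=\pi/\mu$, and consider the $m$-fold convolution
\[
D=\big(\tfrac12\delta_0-\tfrac14\delta_\tau-\tfrac14\delta_{-\tau}\big)^{*m}.
\]
This measure has total variation $1$ and support in $[-m\tau,m\tau]$, and $D*\sin(\mu\,\cdot)=\sin(\mu\,\cdot)$. Write
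\[
K=K^\sharp+\gamma S*D,\qquad K^\sharp=\La+R,\qquad R=\gamma(S-S*D).
\]
Then $R$ vanishes at distance more than $m\tau\le CL^{-7}$ from $\{0,\pm1\}$. Hence, also for complex $\nu$ with $|\nu|<2N$,
\begin{equation}\label{R}
\|R\|_1\le12|\gamma|m\tau\le CL^{-7}.
\end{equation}

For real $\nu$ and bounded real $v$, let $\mathcal F(v)=v-K^\sharp*f(v)+\ell(v)\chi$. On the ball $\|v-\phi\|_\infty\le r$, the map $\mathcal F-\mathcal A_0$ has Lipschitz constant at most $C(r^\alpha+L^{-7})$. By Lemma \ref{lin}, on such a ball of fixed small radius,
\begin{equation}\label{lip}
\|v_1-v_2\|_\infty\le C\|\mathcal F(v_1)-\mathcal F(v_2)\|_\infty .
\end{equation}
Since $\mathcal F(\phi)=-R*\phi^p$, the contraction principle gives a unique zero $v^\sharp$ of $\mathcal F$ in this ball. By uniqueness it is even, so $\ell(v^\sharp)=0$ and
\begin{equation}\label{sharp}
v^\sharp=K^\sharp*f(v^\sharp),\qquad \|v^\sharp-\phi\|_\infty\le CL^{-7}.
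\end{equation}

\subsection{Complex translates of the approximate wave}
We treat translation as a complex parameter, in the spirit of the parameter method for analyticity \cite{Ang}. For $|\zeta|<h$ put $\phi_\zeta=e^{-u-\zeta u'}$.

\begin{lemma}\label{hol}
There are $w_\zeta\in\mathcal B$, holomorphic in $|\zeta|<h$ and real for real $\zeta$, with $\|w_\zeta\|\le Ch^2$, such that $v_\zeta=\one_J\phi_\zeta(1+w_\zeta)$ satisfies
\begin{equation}\label{trans}
\|v^\sharp(\cdot+t)-v_t\|_\infty\le C\rho^2\qquad(-h<t<h).
\end{equation}
The function $w_0$ is even. It extends holomorphically to $|\nu|<2N$, with the same bound. Moreover,
\begin{equation}\label{res}
\|K*f(v^\sharp)-v^\sharp\|_\infty\le C\mu\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
We treat two cases together. In the first, $\nu\in(0,N]$, $|\zeta|<h$, and
\[
a=a(\zeta)=\int v^\sharp(x)\Gamma(x-\zeta)\,dx .
\]
In the second, $\nu$ is complex, $\zeta=0$ and $a=0$. The cases agree where they overlap. By \eqref{sharp}, $a=\zeta\ell(\phi')+O(h^2)$.

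Consider $w$ with $\|w\|\le r:=L^{-13/8}$, so that $|w|\le CL^{-1/8}$ on $J'$. On $J'$ put $v=\phi_\zeta(1+w)$ and $F=e^{-p(u+\zeta u')}(1+w)^p$. We want
\begin{equation}\label{cut}
v-K^\sharp*F+\big(\ell(\one_Jv)-a\big)\chi=0\quad\text{on }J .
\end{equation}
After division by $\phi_\zeta$ this reads $\mathcal Aw=\mathcal N(w)$ on $J$, where
\begin{align*}
\mathcal N(w)={}&\Big\{P\big[e^{-\zeta Z}(1+w)^p\big]-1-pPw\Big\}+\frac{R*F}{\phi_\zeta}\\
&+\frac\chi\phi\Big\{\ell(\phi w)-e^{\zeta u'}\big(\ell(\one_Jv)-a\big)\Big\}.
\end{align*}
We estimate the three terms on $J$.

The first term equals
\[
P[e^{-\zeta Z}-1]+P\big[(e^{-\zeta Z}-1)((1+w)^p-1)\big]+P\big[(1+w)^p-1-pw\big].
\]
By \eqref{Z} it is at most $C(h^2+h\|w\|+L^{3/2}\|w\|^2)p^{3|x|/2}$ in modulus.

For the second term let $t=\operatorname{Re}\zeta$. Since $h^2L\le1$, \eqref{growth} gives
\begin{equation}\label{comp}
C^{-1}\phi(\cdot+t)\le|\phi_\zeta|\le C\phi(\cdot+t)\quad\text{on }J'.
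\end{equation}
Suppose $|x|\le X+1$ and $|y-x|\le1+1/L$. Within distance $3/L$ of $y$ there is an interval of length $1/L$ on which $\La(x-\cdot)\ge1/L$, and $|u'|\le CL$ near $y$. The equation for $\phi$ therefore gives $\phi(y)^p\le CL^2\phi(x)$. So the second term is at most $CL^2\|R\|_1\le Ch^2$.

For the third term, Taylor's formula and \eqref{growth} give
\[
\ell(\one_Jv)=\zeta\ell(\phi')+\ell(\phi w)+O(h^2+h\|w\|).
\]
Since $\chi$ is supported in $[-1,1]$, this term is $O(h^2+h\|w\|)$.

Thus $w\mapsto\mathcal A^{-1}(\one_J\mathcal N(w))$ is holomorphic on the ball of radius $r$ in $\mathcal B$, and is bounded there by $Ch^2=o(r)$. By Cauchy's estimate it is a contraction of the ball of radius $r/2$. Its fixed point $w_\zeta$ solves \eqref{cut} and depends holomorphically on the parameter. By uniqueness it is real for real parameters, and even for $\zeta=0$.

Now let $\nu$ and $t$ be real. Replacing $F$ by $\one_JF=f(v_t)$ changes \eqref{cut} by at most $C\phi(X-2)$. Outside $J$ we have $v_t=0$ and $|K^\sharp*f(v_t)|\le C\phi(X-2)$. Hence
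\[
\|\mathcal F(v_t)-a(t)\chi\|_\infty\le C\rho^2,\qquad\text{whereas}\qquad\mathcal F(v^\sharp(\cdot+t))=a(t)\chi .
\]
Both $v_t$ and $v^\sharp(\cdot+t)$ are within $o(1)$ of $\phi$, so \eqref{lip} gives \eqref{trans}.

By \eqref{trans}, for each $x$ the function $t\mapsto f(v^\sharp(x+t))$ is within $C\rho^2$ of a function $H(t)$ that is holomorphic and bounded by $C$ in $|t|<h$. The measure $D$ is a difference of order $2m$. So Cauchy's estimate gives
\[
\Big|\int H\,dD\Big|\le\Big(\frac\tau2\Big)^{2m}\max_{[-m\tau,m\tau]}|H^{(2m)}|\le C\Big(\frac{2m\tau}h\Big)^{2m}\le Ce^{-2m}\le C\rho^2 .
\]
Therefore $\|D*f(v^\sharp)\|_\infty\le C\rho^2$. Since $K*f(v^\sharp)-v^\sharp=\gamma S*D*f(v^\sharp)$, this proves \eqref{res}.
\end{proof}

\subsection{The excluded masses}
Put $V=f'(v_0)=\one_JV_*(1+w_0)^{p-1}$, and consider the compact self-adjoint operator
\[
H_\nu\psi=V^{1/2}K*(V^{1/2}\psi)
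\]
on the even functions in $L^2(\R)$. Let $\eta=\rho^{\alpha/2}$ and define
\[
\mathcal E_n=\{\nu\in(0,N]:\operatorname{dist}(1,\operatorname{spec}H_\nu)<\eta\}.
\]
Removing parameters by means of monotone eigenvalues, as we do next, is a familiar step in small divisor problems.

\begin{lemma}\label{exc}
For large $n$ we have $\mathcal E_n\subset(\kappa_pn,N]$ and $|\mathcal E_n|\le\exp(-n^{\epsilon/9})$.
\end{lemma}

\begin{proof}
Let $H_\nu\psi=E\psi$ with $\|\psi\|_2=1$ and $|E-1|<\eta$, and put $g=V^{1/2}\psi$. We claim that
\begin{equation}\label{high}
\gamma\dpr{S*g}{g}=1+o(1).
\end{equation}
Take any sequence of such data with $n\to\infty$, and pass to a subsequence with $\psi\rightharpoonup\psi_*$. Since $|w_0|\le CL^{-1/4}$ on $J$, we have $V\to V_*$ uniformly. For $\varphi\in C_c^\infty$ and large $n$,
\[
E\dpr{\psi}{V^{-1/2}\varphi}=\dpr{g}{K*\varphi}.
\]
By \eqref{id}, $\|\gamma S*\varphi\|_2=\nu\mu^{-2}\|M*\varphi''\|_2\to0$. In the limit, $\xi=V_*^{-1/2}\psi_*$ satisfies $\xi=\La*(V_*\xi)$. It is even, and it is bounded because $V_*\xi\in L^2$. Lemma \ref{lin} gives $\psi_*=0$. The operator $V_*^{1/2}\La*(V_*^{1/2}\,\cdot)$ is compact, so $\dpr{\La*g}{g}\to0$. This proves \eqref{high}.

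By \eqref{id}, the symbol of convolution with $S$ at angular frequency $k$ is
\[
(1-\cos k)\Big(\frac1{k-\mu}-\frac1{k+\mu}\Big)\le\sup_{t>0}\frac{1-\cos t}t<0.73 .
\]
So \eqref{high} implies $0.73\,\gamma\,p\,\phi(0)^{p-1}\ge1-o(1)$. Using \eqref{height} and $8\pi/0.73>34$, we obtain $\nu>\kappa_pn$.

To bound the measure, note that $H_\nu$ is analytic in $\nu$. Let $E_1(\nu)\ge E_2(\nu)\ge\dots$ be its positive eigenvalues, completed by zeros if necessary. They are continuous. Where positive they are piecewise analytic, and $E_j'=\dpr{\partial_\nu H_\nu\psi}{\psi}$ for a unit eigenvector $\psi$ \cite[Ch.~VII]{Kato}. Cauchy's estimate in $|\nu|<2N$ gives $|\nu\partial_\nu\log V|\le CL^{-1/4}$ on $J$. Hence, wherever $|E_j-1|<\eta$ and $E_j$ is analytic,
\[
\nu E_j'=\gamma\dpr{S*g}{g}+E_j\int_J(\nu\partial_\nu\log V)|\psi|^2\,dx=1+o(1).
\]
So $E_j$ can cross the band $(1-\eta,1+\eta)$ only upwards, with slope at least $1/(2N)$. It therefore lies in the band on a single interval, of length at most $4N\eta$.

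The Hilbert-Schmidt norm of $H_\nu$ is at most $\|K\|_\infty\|V\|_1\le C\mu$. So only indices $j\le C\mu^2$ can enter the band. Thus $|\mathcal E_n|\le Cn^4e^{-\alpha\delta L/2}$, which gives the stated bound.
\end{proof}

\subsection{Existence of the exact wave}
Fix $\nu\in(0,N]\setminus\mathcal E_n$. On the even bounded continuous functions, the operator $\mathcal L\xi=\xi-K*(V\xi)$ has the inverse
\[
\mathcal L^{-1}\xi=\xi+K*\big(V^{1/2}(1-H_\nu)^{-1}V^{1/2}\xi\big),
\]
whose norm is at most $C\mu/\eta$. For $v=v^\sharp+\xi$, equation \eqref{eq} becomes
\[
\xi=\mathcal L^{-1}\Big[K*f(v^\sharp)-v^\sharp+K*\big(f(v^\sharp+\xi)-f(v^\sharp)-V\xi\big)\Big].
\]
If $\|\xi\|_\infty\le\rho$, then $|f'(v^\sharp+\xi)-V|\le C\rho^\alpha$ by \eqref{trans}. On this ball the right side thus has Lipschitz constant at most $C\mu^2\rho^{\alpha/2}=o(1)$. By \eqref{res}, its value at $\xi=0$ has norm at most $C\mu^2\rho^{3/2}=o(\rho)$. We obtain an even solution $v$ of \eqref{eq} with
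\begin{equation}\label{key}
\|v-\phi\|_\infty\le CL^{-7},\qquad |v(x+t)-v_t(x)|\le2\rho\quad(x\in\R,\ |t|<h).
\end{equation}
The distribution $K''$ is a measure of total variation at most $C\mu^3$. From $v'=K'*f(v)$ and $v'''=K''*(f(v))'$ we get $v\in C^3$ and $|v'''|\le C\mu^5$.

\subsection{Bell-shapedness in the core}
By \eqref{growth} we can choose $x_0=X-C_0$, with $C_0=C_0(p)\ge3$, so that $\phi(x_0+2)\ge\rho^{1/8}$. We use the elementary inequality
\[
|g'(0)|+|g''(0)|\le C\Big(d^{-2}\max_{[-d,d]}|g|+d\max_{[-d,d]}|g'''|\Big),\qquad0<d\le1 .
\]
By Cauchy's estimate, $|\partial_t^3v_t(x)|\le Ch^{-3}$ for $|t|\le h/2$.

First take $g(t)=v(x+t)-v_t(x)$ and $d=\rho^{1/3}$. The inequality shows that $v'(x)$ and $v''(x)$ are within $\rho^{1/4}$ of the corresponding derivatives of $v_t(x)$ at $t=0$. Next take $g(t)=v_t(x)-\phi(x+t)$ and $d=L^{-3}$. By \eqref{key} we get $|g'(0)|+|g''(0)|\le CL^{-3/8}$. Hence $v-\phi=o(1)$ in $C^2$. Since $v$ is even, $\phi''(0)<0$ and $\phi'<0$ on $(0,1]$, it follows that $v>0$ on $[0,1]$ and $v'<0$ on $(0,1]$.

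On $[1,x_0+1]$ we have
\[
v=\phi\big(1+w_0+O(\rho^{7/8})\big),\qquad v'=\phi\big(-u'(1+w_0)+\partial_\zeta w_\zeta|_{\zeta=0}+O(\rho^{1/8})\big).
\]
Here $w_0=o(1)$, and Cauchy's estimate gives $|\partial_\zeta w_\zeta|_{\zeta=0}|\le Chp^{3x/2}\le CL^{-3/8}p^x$. By \eqref{growth}, $v=\phi(1+o(1))$ and $-v'/v=u'(1+o(1))>0$ on this interval.

\subsection{Bell-shapedness in the intermediate tail}
Let $k(s)=K(1-s)$ for $0\le s\le2$. Then $k(s)=s+\gamma\sin\mu s$ on $[0,1]$, and
\begin{equation}\label{step}
v(y+1)=\int_0^2k(s)f(v(y+s))\,ds,\quad -v'(y+1)=\int_0^2k'(s)f(v(y+s))\,ds .
\end{equation}
Put $T(y)=\sup_{y'\ge y}|v(y')|$. By \eqref{eq},
\begin{equation}\label{T}
T(y+1)\le\mu\,T(y)^p .
\end{equation}

Fix $x\in[x_0,x_0+1]$ and let $\lambda=u'(x)$, so that $C^{-1}L\le\lambda\le CL$. For $|t|\le h$, \eqref{key} and the convexity of $u$ give
\[
T(x+t)\le2\phi(x+t)+2\rho\le Ce^{-u(x)-\lambda t}.
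\]
Iterating \eqref{T}, we find for all $j\ge0$
\begin{equation}\label{Tj}
T(x+j+t)\le\exp\big(-p^j(u(x)+\lambda t-C\log\mu)\big).
\end{equation}

Let $j_*$ be the least integer with $p^{j_*}u'(x_0)\ge2\mu^2$, so that $j_*\le C\log\mu$. Put
\[
d=L^{-15/16},\qquad r_j=h-2jd,\qquad \vartheta=\exp(-L^{1/20}),\qquad \vartheta_j=(2\mu^8)^j\vartheta .
\]
For $j\le j_*$ we have $r_j\ge h/2$ and $\vartheta_j\le\exp(C\log^2\mu-L^{1/20})=o(1)$. Also $\lambda d\ge C^{-1}L^{1/16}$, which is much larger than $\log\mu$.

\begin{lemma}\label{tail}
For $0\le j\le j_*$ there is a holomorphic function $g_j$ on $|\zeta|<r_j$, real for real $\zeta$, such that
\begin{gather}
|g_j(\zeta)-p^j(u(x)+\lambda\zeta)|\le6(1+p+\dots+p^j)\log\mu,\label{I1}\\
|v(x+j+t)e^{g_j(t)}-1|\le\vartheta_j\qquad(-r_j<t<r_j).\label{I2}
\end{gather}
Moreover $v(x+j)>0$ and $-v'(x+j)/v(x+j)=p^j\lambda(1+o(1))$, uniformly in $x$ and $j$.
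\end{lemma}

\begin{proof}
For $j=0$ take $g_0(\zeta)=u(x)+\lambda\zeta-\log(1+w_\zeta(x))$. Then \eqref{I2} follows from \eqref{comp}, \eqref{key} and the choice of $x_0$. The last assertion was proved in the previous subsection.

Assume \eqref{I1} and \eqref{I2} for some $j<j_*$. On $|\zeta|<r_j-d$, Cauchy's estimates and $\log\mu=o(\lambda d)$ give
\begin{equation}\label{der}
g_j'=p^j\lambda(1+o(1)),\qquad g_j''=o\big((p^j\lambda)^2\big).
\end{equation}
Let $\beta=p^{j+1}\lambda\le C\mu^2$. For $|\zeta|<r_{j+1}$ and $0\le s\le d$ put
\[
Q(s)=e^{-p(g_j(\zeta+s)-g_j(\zeta))},\qquad I(\zeta)=\int_0^dk(s)Q(s)\,ds .
\]
By \eqref{der},
\[
|Q|\le e^{-\beta s/2},\qquad |Q'|\le2\beta|Q|,\qquad Q''=\beta^2(1+o(1))Q .
\]
Let $\sigma_0(s)=s$ and $\sigma_\mu(s)=\mu^{-1}\sin\mu s$, so that $k=\sigma_0+\nu\sigma_\mu$ on $[0,d]$. For $\omega\in\{0,\mu\}$, since $\beta d\to\infty$,
\[
\int_0^d\sigma_\omega(Q''+\omega^2Q)\,ds=\big[\sigma_\omega Q'-\sigma_\omega'Q\big]_0^d=1+o(1).
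\]
Because $|\sigma_\omega(s)|\le s$ and $\int_0^ds|Q|\,ds\le4/\beta^2$, replacing $Q''$ by $\beta^2Q$ changes the left side by $o(1)$. Therefore
\begin{equation}\label{I}
I(\zeta)=\frac{1+o(1)}{\beta^2}+\frac{\nu\,(1+o(1))}{\beta^2+\mu^2}.
\end{equation}
Both leading terms are positive, however large $\nu$ is. So $\mu^{-5}\le|I|\le1$ and $\arg I=o(1)$. The function $g_{j+1}=pg_j-\log I$ is therefore holomorphic and satisfies \eqref{I1}.

Now take $\zeta=t$ real and $y=x+j+t$. For $0\le s\le d$, \eqref{I2} gives
\[
f(v(y+s))=e^{-pg_j(t)}Q(s)(1+O(\vartheta_j)).
\]
For $d\le s\le2$, \eqref{Tj} and \eqref{I1} give
\[
f(v(y+s))\le T(y+d)^p\le e^{-pg_j(t)}e^{-p^{j+1}(\lambda d-C\log\mu)}\le\vartheta e^{-pg_j(t)}.
\]
By definition and an integration by parts,
\[
e^{-g_{j+1}}=e^{-pg_j}\int_0^dkQ\,ds,\qquad g_{j+1}'e^{-g_{j+1}}=e^{-pg_j}\Big(\int_0^dk'Q\,ds-k(d)Q(d)\Big).
\]
We compare these with \eqref{step}, using $|k|,|k'|\le\mu^2$, $|Q(d)|\le\vartheta$ and $|I|\ge\mu^{-5}$. The result is
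\[
|v(y+1)e^{g_{j+1}(t)}-1|+|v'(y+1)e^{g_{j+1}(t)}+g_{j+1}'(t)|\le\mu^8(\vartheta_j+\vartheta)\le\vartheta_{j+1}.
\]
This proves \eqref{I2} for $j+1$. The last assertion follows by taking $t=0$ and using \eqref{der} for $g_{j+1}$.
\end{proof}

As $x$ ranges over $[x_0,x_0+1]$, we conclude that $v>0$ and $v'<0$ on $(0,Y_*]$, where $Y_*=x_0+j_*+1$.

\subsection{Bell-shapedness in the far tail}
Consider the statement
\begin{equation}\label{PY}
v>0\ \text{ and }\ v'\le-\mu^2v\ \text{ on }[Y-1,Y],\qquad T(Y)\le v(Y-\tfrac14).
\end{equation}
It holds for $Y=Y_*$. The first part follows from Lemma \ref{tail} and the choice of $j_*$. The second follows from \eqref{Tj}--\eqref{I2}, because $u(x_0+1)-u(x_0+\frac34)\ge C^{-1}L$. We now show that \eqref{PY} for $Y$ implies \eqref{PY} for $Y+\frac12$.

Let $k_1=k$ and $k_2=k'-\mu^2k$. For $0\le t\le\frac14$ put $\Theta_i(t)=\int_0^tk_i(s)e^{-p\mu^2s}\,ds$. Since $\int_0^t\sin(\mu s)e^{-p\mu^2s}\,ds\ge0$, we have
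\[
\Theta_1(t)\ge\int_0^tse^{-p\mu^2s}\,ds,\qquad \Theta_2(t)=k(t)e^{-p\mu^2t}+(p-1)\mu^2\Theta_1(t).
\]
For $t\le\pi/\mu$ we have $k(t)\ge0$. For $t\ge\pi/\mu$ we have $\Theta_1(t)\ge C^{-1}\mu^{-4}$ and $|k(t)|e^{-p\mu^2t}\le\mu e^{-\pi\mu}$. So both $\Theta_i$ are non-negative on $[0,\frac14]$, and $\Theta_i(\frac14)\ge C^{-1}\mu^{-4}$.

Let $y\in[Y-1,Y-\frac12]$. By \eqref{PY}, the function $e^{p\mu^2s}f(v(y+s))$ is non-increasing on $[0,\frac14]$, and $T(y+\frac14)=v(y+\frac14)$. Integrating by parts on $[0,\frac14]$, and using $|k_i|\le C\mu^3$ on $[\frac14,2]$, we get
\[
\int_0^2k_i(s)f(v(y+s))\,ds\ge\big(\Theta_i(\tfrac14)e^{p\mu^2/4}-C\mu^3\big)v(y+\tfrac14)^p\ge\mu\,v(y+\tfrac14)^p .
\]
By \eqref{step}, the left side equals $v(y+1)$ for $i=1$ and $-(v'+\mu^2v)(y+1)$ for $i=2$. This extends the first part of \eqref{PY} to $[Y,Y+\frac12]$. Taking $i=1$ and $y=Y-\frac34$, and using \eqref{T}, we also find
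\[
T(Y+\tfrac12)\le\mu\,T(Y-\tfrac12)^p=\mu\,v(Y-\tfrac12)^p\le v(Y+\tfrac14).
\]
This closes the induction. Hence $v>0$ on $\R$ and $v'<0$ on $(0,\infty)$.

Since $v>0$, the equation $v'=K'*v^p$ gives $v\in C^\infty$. We have $v\le C\exp(-p^{|x|}/C)$, by $v\le2\phi$ on $[0,x_0+1]$ and by \eqref{Tj} beyond. The kernel $M$ is bell-shaped and positive on $(-1,1)$, so $M*v^p$ is smooth, positive and even, with the same decay. For $x>0$,
\[
(M*v^p)'(x)=-\int_0^1(1-\cos\mu s)\big(v(x-s)^p-v(x+s)^p\big)\,ds<0 .
\]
Together with \eqref{back}, \eqref{key} and Lemma \ref{exc}, this proves Theorem \ref{main}. \qed

\section{Comparison with the variational waves}

The waves of \cite{KSX} are obtained by taking $z$, a multiple of $\Phi^p$, to maximize
\[
\mathcal J(z)=\frac{\dpr{K*z}{z}}{\|z\|_q^2},\qquad q=1+\frac1p .
\]
That construction cannot give bell-shaped waves once $\nu$ exceeds a fixed multiple of $n$.

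\begin{proposition}
Let $p>1$, $n\ge20$ and $\nu\ge200n$. Then $\mathcal J(z)\le1$ for every bell-shaped $z\ne0$ in $L^q$, whereas $\sup\mathcal J>1$.
\end{proposition}

\begin{proof}
If $z$ is bell-shaped, so is $z*z$. Hence
\[
\dpr{S*z}{z}=-2\int_0^1\sin(\mu x)(z*z)(x)\,dx\le0 .
\]
Young's inequality then gives $\mathcal J(z)\le\|\La\|_{(p+1)/2}\le1$.

Now take $z=(1+\cos\omega x)\one_{[0,1]}$ with $\omega=\mu+2\pi$. By \eqref{id}, $g=S*z$ satisfies $g''+\mu^2g=-2\mu z$ on $(0,1)$. The homogeneous solutions are orthogonal to $z$, so
\[
\dpr{S*z}{z}=\frac\mu{\omega^2-\mu^2}-\frac2\mu=\frac n{2\pi(2n+1)}-\frac1{\pi n}>0.06 .
\]
We also have $\gamma>31$, $\dpr{\La*z}{z}\ge0$ and $\|z\|_q^2\le\|z\|_2^2=3/2$. Therefore $\mathcal J(z)>1$.
\end{proof}

So the waves of Theorem \ref{main} with $\nu\ge200n$ are not maximizers. For large $n$ this covers all but a vanishing fraction of the interval $(0,n^{2-\epsilon}]$.

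\section{Conclusions \& Open Problems}

We have shown that the mass of the resonator is no obstruction to bell-shaped waves, provided the anti-resonance is high enough. The admissible range grows from $\nu\le1$ to $\nu\le\kappa_pn$ without exceptions, and to $\nu\le n^{2-\epsilon}$ outside a set of stretched-exponentially small measure. For large $n$ this includes the whole intermediate range $1<\nu\le4.603\ldots$, where bell-shapedness was left open in \cite{KSX}.

Three questions remain. The number $n_0$ is not explicit, so the theorem does not cover the low anti-resonances $n=1,2,3$ that were computed in \cite{KSX}. We do not know whether the masses in $\mathcal E_n$ also carry bell-shaped waves. Finally, when $\nu$ is comparable to $n^2$, the term $\gamma S=\nu\mu^{-2}M''$ is no longer small even on smooth functions. A different limiting profile is then needed in place of the monomer wave.

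\end{document}
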